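# Polish Covers of the Kasparov Groups and the KK-Pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** For separable $C^*$-algebras with actions of a second countable locally compact group, we show that each Kasparov group is the quotient of one Polish group by another, answering a question of L. G. Brown. The Kasparov pairing lifts to a jointly continuous pairing of the covering groups. The proof expresses every algebra as a homotopy colimit along compact $KK$-classes, and so it also shows that $KK$-theory is compactly assembled. We determine exactly which topological groups are equivariant Kasparov groups.

## 1. Introduction

The Kasparov group $KK(A,B)$ carries a natural topology, in which the closure of zero $Z(A,B)$ is often nontrivial. Schochet [18, Theorem 6.8] proved that the $KK$-pairing is jointly continuous when the algebras in the first variable are $K$-nuclear. That hypothesis has since been removed. A proof for all separable algebras is given by Dadarlat [10], who also reports unpublished work of Pimsner covering the equivariant and graded cases.

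Continuity, however, constrains the pairing only modulo $Z$. Our main result, Theorem 6.5, controls it on the whole group. For every second countable locally compact group $G$ and all separable $G$-$C^*$-algebras, we construct an exact sequence
$$0\to N\to P\to KK^G(A,B)\to 0$$
in which $N$ and $P$ are Polish groups and $KK^G(A,B)$ has the quotient topology. We then prove that **the Kasparov pairing is induced by a jointly continuous bi-additive map of the Polish groups $P$, and that it vanishes on $Z\times Z$.** The existence of such a sequence answers the question of Brown recorded in [18, Remark 6.9].

These results rest on Theorem 3.4, which approximates an arbitrary algebra along compact $KK^G$-classes. Bunke and Dünzinger [4] proved that $E$-theory is compactly assembled and noted that this was not known for $KK$-theory. Bunke [3, §4] asks for which algebras the Pimsner and shape topologies on $KK$ agree. Theorem 5.3 shows that $KK$-theory is compactly assembled and that the two topologies always agree.

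Here is the plan. Section 2 recalls the topology and introduces compact classes. In §3 we build the approximating algebras, and in §4 we use them to form infinite sums of $KK$-classes. Section 5 treats the closure of zero and compact assembly. In §6 we construct the covers and lift the pairing. In §7 we prove a converse: every group with a cover of this kind is an equivariant Kasparov group.

Several ideas are borrowed. Softened relations come from Blackadar's shape theory [2], and the universal algebra of a completely positive map comes from Cuntz (see [9]). Houghton-Larsen and Thomsen [11] showed that complete positivity is what distinguishes $KK$ from $E$. Theorem 4.2 and the results of §5 follow the pattern established for $E$-theory in [7, 4, 6]. The closest earlier result in $KK$-theory is the Milnor sequence of Willett and Yu [19] (see also [12]), which is non-equivariant and whose terms are controlled $KK$-groups.

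Throughout, $G$ is a second countable locally compact group. An *algebra* is a separable, trivially graded, complex $C^*$-algebra with a continuous $G$-action. All $*$-homomorphisms and homotopies between algebras are equivariant. Tensor products are minimal, direct sums of algebras are $c_0$-sums, and "c.p.c." means completely positive and contractive. We write $KK$ for $KK^G_0$ and $yx$ for $x\otimes_By$. We put $KK_1(A,B)=KK(SA,B)$; statements in odd degree follow by suspension and Bott periodicity.

## 2. The topology and compact classes

This section collects the facts that we quote. Let $\mathcal H=L^2(G)\otimes\ell^2$, $\mathcal K_G=\mathcal K(\mathcal H)$ and $\mathcal K_G^+=\mathcal K(\mathbb C\oplus\mathcal H)$. Let $\alpha,\bar\alpha:A\to A*A$ be the canonical maps, and let $qA$ be the ideal generated by the elements $q(a)=\alpha(a)-\bar\alpha(a)$.

**(F1)** [13; 16, §2] The category $KK^G$ is triangulated, and $KK(\bigoplus A_n,B)=\prod KK(A_n,B)$. An extension $0\to J\to E\to A\to0$ with an equivariant c.p.c. section gives an exact triangle $SA\to J\to E\to A$, naturally in the extension.

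**(F2)** [13, 15] The corner inclusions $e:B\to\mathcal K_G^+\otimes B$ and $e':\mathcal K_G\otimes B\to\mathcal K_G^+\otimes B$ are $KK$-equivalences. We put $\mu_B=[e]^{-1}[e']$.

**(F3)** [8, 15] The restriction $\gamma_A:qA\to A$ of $\mathrm{id}*0$ is a natural $KK$-equivalence. If $A=\mathcal K_G\otimes A'$, then $f\mapsto\mu_B[f][\gamma_A]^{-1}$ is a bijection $[qA,\mathcal K_G\otimes B]\to KK(A,B)$.

A class $\xi\in KK(A,\bigoplus B_k)$ has *coordinates* $\xi_k\in KK(A,B_k)$. It is *finitely supported* if it comes from $KK(A,\bigoplus_{k\le K}B_k)$ for some $K$. A sequence in $KK(A,B)$ is *null* if it is the sequence of coordinates of a class in $KK(A,c_0(B))$.

Call $V\subseteq KK(A,B)$ open if, for each $x\in V$ and each null sequence $(x_k)$, we have $x+x_k\in V$ for large $k$. This is Pimsner's topology. For trivial $G$ it is the Salinas topology used in [18], by [10].

It is also the quotient topology from the separable metrizable space
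$$\mathrm{Hom}(q(\mathcal K_G\otimes A),\mathcal K_G\otimes B)$$
with the point-norm topology. Indeed, a convergent sequence in this space is a $*$-homomorphism into $\mathcal K_G\otimes C(\mathbb N\cup\{\infty\},B)$. By (F3) and split exactness, the images of convergent sequences are exactly the sequences $x+x_k\to x$ with $(x_k)$ null.

**Definition 2.1.** A class $c\in KK(X,Y)$ is *compact* if $\xi c$ is finitely supported for every sequence of algebras $B_k$ and every $\xi\in KK(Y,\bigoplus B_k)$.

Compactness is preserved by composing with any class on either side. It is also preserved by suspension, since $S$ is an autoequivalence of $KK^G$.

**Proposition 2.2.** *If $c\in KK(X,Y)$ is compact, then $c^*:KK(Y,B)\to KK(X,B)$ is locally constant and has countable image.*

*Proof.* The map $c^*$ sends null sequences to sequences which are eventually zero, so its fibres are open. As a quotient of a separable space, $KK(Y,B)$ has no uncountable family of disjoint nonempty open sets. ∎

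## 3. Completely positive approximations

We now produce a supply of compact classes. Suppose that $A=\mathcal K_G\otimes A'$, and fix a dense sequence $(a_i)$ in $A$. For a linear map $\theta$ from $A$ to a $C^*$-algebra, put
$$\omega_\theta(a,b)=\theta(ab)-\theta(a)\theta(b).$$
Call $\theta$ *$n$-multiplicative* if $\|\omega_\theta(ga_i,ga_j)\|\le2^{-n}$ for all $g\in G$ and $i,j\le n$. When $\theta$ is equivariant, it suffices to check $g=1$.

Every c.p.c. map from $A$ to the operators on a Hilbert space extends to a $*$-representation of the algebraic tensor algebra $\bigoplus_{k\ge1}A^{\odot k}$. For $n\ge1$, take the supremum of the seminorms arising from $n$-multiplicative c.p.c. maps. It is finite because the maps are contractive, and it is $G$-invariant. Let $A_n$ be the Hausdorff completion.

The canonical map $\sigma_n:A\to A_n$ is equivariant, c.p.c. and $n$-multiplicative. Its range generates $A_n$, so $A_n$ is separable and the action is continuous. By construction, **every equivariant $n$-multiplicative c.p.c. map from $A$ to an algebra factors uniquely as $\sigma_n$ followed by a $*$-homomorphism.** In particular there are $*$-homomorphisms
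$$p_{n,m}:A_n\to A_m\quad(m\ge n),\qquad\pi_n:A_n\to A,$$
with $p_{n,m}\sigma_n=\sigma_m$ and $\pi_n\sigma_n=\mathrm{id}_A$.

**Proposition 3.1.** *The maps $\pi_n$ identify $\varinjlim A_n$ with $A$. If $E$ is nuclear and $b\in E\otimes A_n$ is killed by $\mathrm{id}\otimes\pi_n$, then $\|(\mathrm{id}\otimes p_{n,m})b\|\to0$ as $m\to\infty$.*

*Proof.* The map $A\to\varinjlim A_n$ induced by the $\sigma_n$ is multiplicative on the $a_i$, so it is a $*$-homomorphism. Its range generates the limit, so it is onto. The $\pi_n$ induce a left inverse. The second statement follows because $E\otimes-$ commutes with inductive limits. ∎

The next proposition uses the convexity of the set of c.p.c. maps.

**Proposition 3.2.** *Let $f:qA_{n+1}\to E$ be a $*$-homomorphism such that $\|f(q(\sigma_{n+1}a_i))\|\le2^{-n}$ for $i\le n$. Then $f\circ qp_{n,n+1}$ is homotopic to zero.*

*Proof.* We may assume that $f$ is onto. Then $E$ is an ideal in $L=(A_{n+1}*A_{n+1})/\ker f$. The maps $\alpha,\bar\alpha$ induce $\varphi,\psi:A_{n+1}\to L$, which agree modulo $E$. Put
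$$\theta_0=\varphi\sigma_{n+1},\qquad\theta_1=\psi\sigma_{n+1},\qquad\theta_t=(1-t)\theta_0+t\theta_1,\qquad\delta=\theta_0-\theta_1 .$$
Expanding gives
$$\omega_{\theta_t}(a,b)=(1-t)\omega_{\theta_0}(a,b)+t\,\omega_{\theta_1}(a,b)+t(1-t)\delta(a)\delta(b).$$
For $a=a_i$ and $b=a_j$ with $i,j\le n$, the norm is at most $2^{-n-1}+4^{-n-1}\le2^{-n}$.

Thus $(\theta_t)$ induces a $*$-homomorphism $\Theta:A_n\to C([0,1],L)$. Write $p=p_{n,n+1}$. Checking on generators, we find that $\Theta_0=\varphi p$, that $\Theta_1=\psi p$, and that $\Theta_t\equiv\psi p$ modulo $E$ for all $t$. Hence $\Theta_t*\psi p$ maps $qA_n$ into $E$. These restrictions form a homotopy from $f\circ qp$ to $0$. ∎

Fact (F3) does not apply directly to $A_n$, which need not have $\mathcal K_G$ as a tensor factor. The following substitute is enough.

**Proposition 3.3.** *For every $n$ there are $m\ge n$ and a $*$-homomorphism $\kappa:A_n\to\mathcal K_G\otimes A_m$ such that $\mu_{A_m}[\kappa]=[p_{n,m}]$.*

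*Proof.* Fell absorption gives an equivariant unitary $u:\mathcal H\to\mathcal H\otimes\mathcal H$. For $0\le t\le\pi/2$, define equivariant isometries
$$v_t:\mathcal H\to(\mathbb C\oplus\mathcal H)\otimes\mathcal H=\mathcal H\oplus(\mathcal H\otimes\mathcal H),\qquad v_t\eta=(\cos t)\eta\oplus(\sin t)u\eta .$$
Let $E=C[0,\pi/2]\otimes\mathcal K_G^+$. The maps $h_t=\mathrm{Ad}(v_t)\otimes\mathrm{id}_{A'}$ form a $*$-homomorphism $h:A\to E\otimes A$. Here $h_0=e$, and $h_{\pi/2}$ takes values in $\mathcal K_G\otimes A$.

The maps $\theta_m=(\mathrm{id}_E\otimes\sigma_m)h$ are equivariant and c.p.c. They satisfy
$$\omega_{\theta_m}=(\mathrm{id}\otimes p_{1,m})\omega_{\theta_1},\qquad(\mathrm{id}\otimes\pi_1)\omega_{\theta_1}=\omega_h=0 .$$
By Proposition 3.1, $\theta_m$ is $n$-multiplicative for large $m$. The resulting $*$-homomorphism $A_n\to E\otimes A_m$ is a homotopy from $e\,p_{n,m}$ to a map of the form $e'\kappa$. ∎

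**Theorem 3.4.** *For every $n$ there is $m>n$ such that $[p_{n,m}]$ is compact.*

*Proof.* Apply Proposition 3.3 to $n+1$ to obtain $m$ and $\kappa$. Let $B=\bigoplus B_k$ and $\xi\in KK(A_m,B)$. By (F3), $\xi\mu_{A_m}$ is represented by some $f_0:q(\mathcal K_G\otimes A_m)\to\mathcal K_G\otimes B$. Put
$$f=f_0\circ q\kappa:qA_{n+1}\to\bigoplus_k\mathcal K_G\otimes B_k .$$
By naturality of $\gamma$, we have $\mu_B[f][\gamma_{A_{n+1}}]^{-1}=\xi[p_{n+1,m}]$.

The target of $f$ is a $c_0$-sum. So for large $K$, the component of $f$ in $\bigoplus_{k>K}\mathcal K_G\otimes B_k$ satisfies the finitely many inequalities of Proposition 3.2. Therefore the component of $\xi[p_{n,m}]$ in $KK(A_n,\bigoplus_{k>K}B_k)$ is zero. ∎

Pass to a subsequence and renumber, so that each $[p_{n,n+1}]$ is compact. Then each $[\pi_n]$ is compact as well. We call the result an *approximating system* for $A$. For an arbitrary algebra $A$, we use an approximating system for $\mathcal K_G\otimes A$ and identify the two algebras in $KK^G$ by $\mu_A$.

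## 4. Infinite sums in $KK(A,B)$

The kernels of an approximating system allow us to sum certain series of $KK$-classes exactly, and not just modulo the closure of zero.

Let $J_n=\ker\pi_n$. Put $R_0A=A$ and $R_nA=SJ_n$ for $n\ge1$. For $n\ge1$, let $r_n:R_nA\to R_{n+1}A$ be induced by $p_{n,n+1}$. Let $r_0\in KK(A,SJ_1)$ be the Bott equivalence $A\cong S^2A$ followed by the suspended boundary class of $\pi_1$. Set
$$T_n=T_n(A,B)=KK(R_nA,B),\qquad s=r_n^*:T_{n+1}\to T_n .$$
Since $\sigma_n$ is an equivariant c.p.c. section of $\pi_n$, (F1) gives exact sequences
$$KK_1(A,B)\to KK_1(A_n,B)\to T_n\xrightarrow{s^n}KK(A,B)\xrightarrow{\pi_n^*}KK(A_n,B),\tag{$*$}$$
compatible as $n\geq 1$ varies. Put $U_n=s^nT_n$. Thus $U_0=KK(A,B)$, and $U_n=\ker\pi_n^*$ for $n\ge1$.

We identify $\prod_{n\ge0}T_n$ with $KK(\bigoplus R_nA,B)$.

**Proposition 4.1.** *The endomorphism $1-s:(w_n)\mapsto(w_n-sw_{n+1})$ of $\prod_{n\ge0}T_n$ is bijective. Its inverse is $z\mapsto(zd_n)_n$, for classes $d_n\in KK(R_nA,\bigoplus_mR_mA)$ which do not depend on $B$.*

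*Proof.* For $n\ge1$, let $d_n$ be the $*$-homomorphism
$$b\mapsto(0,\dots,0,b,\,r_nb,\,r_{n+1}r_nb,\dots).$$
It takes values in the $c_0$-sum by Proposition 3.1. If $\iota_n$ is the inclusion of the $n$th summand, then in $KK$ we have
$$d_n=\iota_n+d_{n+1}r_n .$$
Define $d_0$ by the same formula. Then $w_n=zd_n$ solves $(1-s)w=z$.

Suppose that $(1-s)w=0$. Let $w'=(w_m)_{m\ge1}$, and let $r$ be the endomorphism of $\bigoplus_{m\ge1}R_mA$ given by the $r_m$. Then $w'r=w'$, and $rd_n=d_{n+1}r_n$ for $n\ge1$. So $w_n=w'(d_n-rd_n)=0$ for $n\ge1$, and $w_0=sw_1=0$. ∎

Write $\Sigma_nz=zd_n$ and $\Sigma=\Sigma_0$. We regard $\prod_{j\ge n}T_j$ as the group of sequences vanishing below $n$. These sums obey three rules.

**(S1)** For $y\in KK(B,C)$, we have $y\,\Sigma_nz=\Sigma_n(yz_j)_j$.

**(S2)** We have $\Sigma(1-s)w=w_0$. If $z$ vanishes below $n$, then $\Sigma z=s^n\Sigma_nz$. If $z_n$ is the only nonzero entry, then $\Sigma z=s^nz_n$.

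**(S3)** If $z^{(n)}\in\prod_{j\ge n}T_j$ for each $n\ge0$, then $\Sigma\big(\sum_nz^{(n)}\big)=\Sigma\big((\Sigma_nz^{(n)})_n\big)$.

The first two follow directly from Proposition 4.1. For the third, put $w_j=\sum_{n<j}\Sigma_jz^{(n)}$. Then $w_0=0$ and
$$w_j-sw_{j+1}=\sum_{n<j}z_j^{(n)}-s\Sigma_{j+1}z^{(j)}=\sum_{n\le j}z_j^{(n)}-\Sigma_jz^{(j)},$$
so (S2) applies.

**Theorem 4.2.** *The subgroups $U_n$ have countable index and form a neighborhood base at zero in the topological group $KK(A,B)$. In particular $Z(A,B)=\bigcap U_n$.*

*Proof.* Since $[\pi_n]$ is compact, $U_n$ has countable index and every null sequence is eventually in $U_n$.

Conversely, suppose that $(x_k)$ is eventually in each $U_n$. Write $x_k=s^{n(k)}t_k$ with $t_k\in T_{n(k)}$ and $n(k)\to\infty$. Let $z_n\in T_n(A,c_0(B))$ be the finitely supported class whose $k$th coordinate is $t_k$ if $n(k)=n$, and $0$ otherwise. By (S1) and (S2), $\Sigma z$ has coordinates $x_k$. So $(x_k)$ is null.

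Thus the open sets of §2 are the sequentially open sets of the group topology defined by the $U_n$. That topology is first countable, so the two agree. ∎

We shall need to expand a given class as a sum with restricted terms. Put $T_0'=T_0$, and $T_n'=sT_{n+1}$ for $n\ge1$.

**Proposition 4.3.**

1. *The group $L_n=\{t\in T_n':s^nt=0\}$ is countable and consists of compact classes.*
2. *Let $\Gamma\subseteq KK(A,B)$ be a dense subgroup, and let $\Gamma_j=\{t\in T_j':s^jt\in\Gamma\}$. Every $t\in T_n'$ equals $\Sigma_nz$ for some $z\in\prod_{j\ge n}\Gamma_j$.*
3. *If $B=\bigoplus B_k$, then every $t\in T_n'$ equals $\Sigma_nz$ for some $z\in\prod_{j\ge n}T_j'$ with each $z_j$ finitely supported.*

*Proof.* (1) We have $L_0=0$. For $n\ge1$, the sequence $(*)$ for $n+1$ shows that each element of $L_n$ is a composite
$$SJ_n\to SA_n\xrightarrow{Sp_{n,n+1}}SA_{n+1}\to B$$
in $KK^G$. The middle class is compact, and Proposition 2.2 applies.

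(2) Let $w\in T_j'$. By density, $s^jw-s^{j+2}v\in\Gamma$ for some $v\in T_{j+2}$. Then $w-s^2v\in\Gamma_j$. This shows that $T_j'=\Gamma_j+sT_{j+1}'$.

Starting from $w_n=t$, choose $z_j\in\Gamma_j$ and $w_{j+1}\in T'_{j+1}$ inductively so that $w_j=z_j+sw_{j+1}$. For $j<n$, put $w_j=s^{n-j}t$ and $z_j=0$. Then $(1-s)w=z$, so $\Sigma_nz=t$.

(3) Let $\Gamma$ be the group of finitely supported classes, and let $\chi_K:B\to B$ be the projection onto the first $K$ summands. For any $x\in KK(A,B)$ and any $j$, compactness of $[\pi_j]$ gives $x-\chi_Kx\in U_j$ for large $K$. So $\Gamma$ is dense.

If $v\in\Gamma_j$, then $v-\chi_Kv\in L_j$ for large $K$. A compact class with target $\bigoplus B_k$ is finitely supported, so $v$ is finitely supported by (1). Now apply (2). ∎

## 5. Consequences of compact approximation

Before constructing covers, we record what §§3–4 say about the Kasparov category itself.

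**Theorem 5.1.** *If $x\in U_n(A,B)$, then $yx\in U_n(A,C)$ for every $y\in KK(B,C)$. If $x\in Z(A,B)$ and $y\in Z(B,C)$, then $yx=0$.*

*Proof.* The first statement holds because $U_n=\ker\pi_n^*$.

For the second, note that $x\in U_{n+1}$ for all $n$. So we may choose $w_n\in T_n'$ with $s^nw_n=x$. Put $z=(1-s)w$. Then $x=\Sigma z$, and $z_n\in L_n$ is compact. By Proposition 2.2 the kernel of $z_n^*$ is closed, so it contains $y$. Hence $yx=\Sigma(yz_n)_n=0$. ∎

Composition with a fixed class preserves null sequences, so $Z$ is an ideal of $KK^G$. The quotient category is denoted $KL^G$. Dadarlat [10, Corollary 5.2] showed, for trivial $G$, that $KL$-equivalent nuclear algebras are $KK$-equivalent. Neither restriction is needed.

**Corollary 5.2.** *A class which is invertible in $KL^G$ is invertible in $KK^G$.*

*Proof.* If $xy$ and $yx$ lie in $1+Z$, then both are invertible, because $Z^2=0$. ∎

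Now let $\mathcal C$ be a stable $\infty$-categorical enhancement of $KK^G$. By this we mean that a functor from algebras to $\mathcal C$ identifies its homotopy category with $KK^G$ and sends the extensions of (F1) to fibre sequences. For countable discrete $G$, the setting of [4], we take the category $\mathrm{KK}^G_{\rm sep}$ of [5]. By (F1), $\mathcal C$ has countable sums, and hence countable colimits.

We recall three definitions from [4]. Let $\mathrm{Ind}^{\aleph_1}(\mathcal C)$ be the category of formal colimits of sequences in $\mathcal C$.

- $\mathcal C$ is *compactly assembled* if the colimit functor $\mathrm{Ind}^{\aleph_1}(\mathcal C)\to\mathcal C$ has a left adjoint.
- A map $c:X\to A$ is *weakly compact* if its composite with any map $A\to\operatorname{colim}Y_k$ factors through some $Y_k$.
- The *shape topology* on $KK(A,B)$ is the coarsest topology for which $c^*$ is locally constant whenever $c$ is weakly compact.

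**Theorem 5.3.** *The category $\mathcal C$ is compactly assembled. The shape topology and the Pimsner topology agree on every group $KK^G(A,B)$.*

*Proof.* By Proposition 4.1, $1-r$ is invertible on $\bigoplus SJ_n$, so $\operatorname{colim}J_n=0$. The fibre sequences $J_n\to A_n\to A$ then give $\operatorname{colim}A_n\simeq A$.

Fix a sequence $(Y_k)$ in $\mathcal C$ with colimit $Y$. Let $Q(X)$ and $Q'(X)$ be the cofibres of the maps of spectra
$$\operatorname*{colim}_k\mathrm{map}(X,Y_k)\to\mathrm{map}(X,Y),\qquad\bigoplus_k\mathrm{map}(X,Y_k)\to\mathrm{map}\Big(X,\bigoplus_kY_k\Big).$$
The second map is injective on homotopy groups, and its image consists of the finitely supported classes. So a compact class induces zero on $\pi_*Q'$.

The telescope description of sequential colimits gives a natural cofibre sequence $Q'\to Q'\to Q$. By its long exact sequence, a composite of two compact classes induces zero on $\pi_*Q$. The towers $\pi_iQ(A_n)$ therefore have vanishing $\lim$ and $\lim^1$, and so $\lim_nQ(A_n)=0$. This says that
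$$\lim_n\operatorname*{colim}_k\mathrm{map}(A_n,Y_k)\longrightarrow\lim_n\mathrm{map}(A_n,Y)=\mathrm{map}(A,Y)$$
is an equivalence. The left side is the mapping spectrum between the formal colimits of $(A_n)$ and $(Y_k)$. Hence the left adjoint exists, and it sends $A$ to the formal colimit of $(A_n)$.

Each $[\pi_n]$ is a composite of two compact classes. It thus induces zero on $\pi_0Q$ for every sequence $(Y_k)$, so it is weakly compact. Conversely, a weakly compact map is compact, since a direct sum is the colimit of its finite partial sums. The two topologies now agree by Theorem 4.2 and Proposition 2.2. ∎

## 6. Polish covers and the lifted pairing

We come to Brown's question. The terminology follows [1].

**Definition 6.1.** A *Polish cover* of a topological abelian group $H$ is an exact sequence
$$0\to N\xrightarrow{\nu}P\xrightarrow{\rho}H\to0,$$
where $N$ and $P$ are Polish abelian groups, $\nu$ is continuous, and $\rho$ is continuous and open. The cover is *non-archimedean* if $N$ and $P$ have neighborhood bases at zero consisting of subgroups.

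Fix an approximating system for $A$ and a countable dense subgroup $\Gamma\subseteq KK(A,B)$, which exists by Theorem 4.2. The groups $\Gamma_n$ are countable by Proposition 4.3(1). Let $F_n$ be the free abelian group on the set $\Gamma_n$, and give $\Gamma_n$ and $F_n$ the discrete topology. Put
$$P(A,B)=\prod_{n\ge0}F_n .$$
Let $\varepsilon:P(A,B)\to\prod\Gamma_n$ be the evident surjection, and let $\rho=\Sigma\varepsilon$. We call $\rho:P(A,B)\to KK(A,B)$ a *standard cover*.

**Theorem 6.2.** *Every standard cover is part of a non-archimedean Polish cover of $KK^G(A,B)$.*

*Proof.* By Proposition 4.3(2), $\rho$ is onto. Together with (S2), the same proposition gives
$$U_{n+1}\subseteq\rho\Big(\prod_{j\ge n}F_j\Big)\subseteq U_n .$$
So $\rho$ is continuous and open. Define
$$N=\Big\{(x,w)\in P(A,B)\times\prod_n\Gamma_n:\ w_0=0,\ \varepsilon x=(1-s)w\Big\}.$$
This is a closed subgroup of a countable product of countable discrete groups. The projection $\nu(x,w)=x$ is continuous, and it is injective by Proposition 4.1. By (S2), $\rho\nu=0$.

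Suppose that $\rho x=0$. Put $z=\varepsilon x$ and $w=(1-s)^{-1}z$, so that $w_0=0$. Then
$$w_n=z_n+sw_{n+1}\in T_n',\qquad s^nw_n=-\sum_{j<n}s^jz_j\in\Gamma .$$
Thus $w_n\in\Gamma_n$ for all $n$, and $x=\nu(x,w)$. ∎

Maps into a standard cover are constructed as follows.

**Proposition 6.3.** *Let $P_1$ and $P_2$ be countable products of countable discrete free abelian groups. Let $\beta:P_1\times P_2\to\prod_jT_j'(A,B)$ be bi-additive, with each coordinate $\beta_j$ locally constant. Then there is a jointly continuous bi-additive map $\tilde\beta:P_1\times P_2\to P(A,B)$ such that $\rho\tilde\beta=\Sigma\beta$.*

*Proof.* Choose bases of the factors. Say that a basis element $a$ of the $n$th factor has *level* $|a|=n$. Write $x_a$ and $y_b$ for the coefficients of $x\in P_1$ and $y\in P_2$.

Fix $j$, and consider the family of integers $x_ay_b$ indexed by the pairs with $\beta_j(a,b)\ne0$. We claim that it has finitely many nonzero terms and is a locally constant function of $(x,y)$.

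Since $\beta_j$ vanishes near $(0,0)$, there is $n$ such that $\beta_j(a,b)=0$ whenever $|a|,|b|\ge n$. Given $(x,y)$, only finitely many basis elements of level below $n$ occur in $x$ or $y$. The map $\beta_j$ vanishes near each point $(a,0)$ and $(0,b)$. So there is $n'\ge n$ such that each of these finitely many elements pairs to zero with all basis elements of level at least $n'$. On the neighborhood of $(x,y)$ obtained by fixing the levels below $n'$, every nonzero term therefore has $|a|,|b|<n'$. This proves the claim.

It follows that
$$\beta_j(x,y)=\sum_{a,b}x_ay_b\,\beta_j(a,b),$$
since both sides are locally constant and they agree on finite combinations of basis elements.

By Proposition 4.3(2), there is a function $\lambda_j:T_j'\to\prod_{i\ge j}F_i$ with $\lambda_j(0)=0$ and $\Sigma_j\varepsilon\lambda_j=\mathrm{id}$. Put
$$\tilde\beta^{(j)}(x,y)=\sum_{a,b}x_ay_b\,\lambda_j(\beta_j(a,b)),\qquad\tilde\beta=\sum_j\tilde\beta^{(j)} .$$
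Each $\tilde\beta^{(j)}$ is bi-additive and locally constant, and vanishes below level $j$. So $\tilde\beta$ is bi-additive and continuous. Finally $\Sigma_j\varepsilon\tilde\beta^{(j)}=\beta_j$, and (S3) gives $\rho\tilde\beta=\Sigma\beta$. ∎

**Proposition 6.4.** *Let $\Phi:KK^G\to KK^{G'}$ be an additive functor which preserves countable direct sums. For any choice of standard covers, the map induced by $\Phi$ lifts to a continuous homomorphism $P(A,B)\to P(\Phi A,\Phi B)$.*

*Proof.* By Proposition 4.3(3), we may write $\Phi(d_0)=\Sigma\xi$, where each $\xi_j\in T_j'(\Phi A,\bigoplus_n\Phi R_nA)$ is finitely supported. Then $\beta_j(x)=\Phi(\varepsilon x)\xi_j$ is additive and depends on finitely many levels of $x$. By (S1),
$$\Sigma\beta(x)=\Phi(\varepsilon x)\Phi(d_0)=\Phi(\rho x).$$
Apply Proposition 6.3 with $P_2=\mathbb Z$. ∎

This applies to the functor $\tau_D$ of tensoring with an algebra $D$, to restriction to closed subgroups, and to descent. Taking $\Phi=\mathrm{id}$ shows that the choices are immaterial: any two standard covers of $KK^G(A,B)$ map to each other by continuous homomorphisms over the identity.

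We can now prove the main theorem.

**Theorem 6.5.** *Let $G$ be a second countable locally compact group, and let $A_1,A_2,B_1,B_2,D$ be arbitrary separable $G$-$C^*$-algebras. Put*
$$H_1=KK_*^G(A_1,B_1\otimes D),\quad H_2=KK_*^G(D\otimes A_2,B_2),\quad H_3=KK_*^G(A_1\otimes A_2,B_1\otimes B_2).$$
*Let $\rho_i:P_i\to H_i$ be any standard covers, taken degree by degree.*

1. *There is a jointly continuous bi-additive map of Polish groups $\tilde\beta:P_1\times P_2\to P_3$ such that*
$$\rho_3\tilde\beta(x,y)=\rho_1(x)\otimes_D\rho_2(y).$$
2. *The pairing $\otimes_D:H_1\times H_2\to H_3$ is jointly continuous. Moreover $x\otimes_Dy\to0$ as $x\to0$, uniformly in $y\in H_2$.*
3. *If $x\in H_1$ and $y\in H_2$ both lie in the closure of zero, then $x\otimes_Dy=0$.*

*Proof.* We have $x\otimes_Dy=\tau_{B_1}(y)\,\tau_{A_2}(x)$. By Proposition 6.4 the maps $\tau$ lift to the covers, and in particular they are continuous. So (3) and the uniform statement in (2) follow from Theorem 5.1. Joint continuity follows from (1), since $\rho_1\times\rho_2$ is an open surjection. It remains to lift the composition product
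$$KK(A,B)\times KK(B,C)\to KK(A,C).$$

Let $d\in KK(B,\bigoplus_mR_mB)$ be the class $d_0$ for $B$, so that $\rho(y)=\varepsilon(y)d$ for $y\in P(B,C)$. For each $a\in\Gamma_n\subseteq T_n'(A,B)$, the class $da$ lies in $T_n'(A,\bigoplus_mR_mB)$. By Proposition 4.3(3), write
$$da=\Sigma_n\xi^a,\qquad\xi^a\in\prod_{j\ge n}T_j'\Big(A,\bigoplus_mR_mB\Big),$$
with every $\xi_j^a$ finitely supported. For $x\in P(A,B)$ and $y\in P(B,C)$, define
$$z^{(n)}(x,y)=\sum_{a\in\Gamma_n}x_a\,\big(\varepsilon(y)\xi_j^a\big)_j\ \in\ \prod_{j\ge n}T_j'(A,C),\qquad\beta=\sum_nz^{(n)} .$$

The map $\beta$ is bi-additive. Its $j$th coordinate involves only the levels $0,\dots,j$ of $x$. Once these are fixed, it involves only finitely many $\xi_j^a$, and hence only finitely many levels of $y$. So it is locally constant. By (S1),
$$\Sigma_nz^{(n)}(x,y)=\sum_{a\in\Gamma_n}x_a\,\varepsilon(y)\,d\,a=\rho(y)\,(\varepsilon x)_n .$$
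By (S3) and (S1), it follows that $\Sigma\beta(x,y)=\rho(y)\rho(x)$. Proposition 6.3 now gives the lift. ∎

**Remark 6.6.** Parts of Brown's question were within reach of earlier work. Bergfalk, Lupini and Panagiotopoulos [1] gave Polish covers for $\mathrm{Ext}$ and $\lim^1$ of countable abelian groups. Such groups occur in the universal coefficient sequence and in the Milnor sequence of [19]. Lupini [14] showed that the $K$-homology of any separable $C^*$-algebra is a definable group, that is, a suitably regular quotient of a Polish *space*. Theorem 6.2 provides a covering *group* for all of $KK^G(A,B)$.

The lifts in Theorem 6.5 involve choices, and we claim associativity for them only modulo the subgroups $N$.

## 7. The groups that occur

We finish by showing that Theorem 6.2 is optimal as a description of the topological groups $KK^G(A,B)$.

**Theorem 7.1.** *A topological abelian group $H$ is isomorphic to $KK^G(A,B)$ for some $G$, $A$ and $B$ if and only if it has a non-archimedean Polish cover. One may always take $G$ to be the free group on countably many generators.*

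*Proof.* Necessity is Theorem 6.2. For sufficiency, let $M=\bigoplus_{\mathbb N}\mathbb Z$ be discrete, and let $\Pi=M^{\mathbb N}$.

Every non-archimedean Polish abelian group $V$ is a quotient of $\Pi$. To see this, choose a base of open subgroups $V=V_0\supseteq V_1\supseteq\cdots$ and homomorphisms $u_n:M\to V_n$ which map onto the countable groups $V_n/V_{n+1}$. Then $(m_n)\mapsto\sum u_n(m_n)$ is a continuous surjection. It is open by the open mapping theorem.

Given a non-archimedean cover $N\xrightarrow{\nu}P\to H$, choose such a quotient map $u:\Pi\to P$. Choose another from $\Pi$ onto the closed subgroup
$$\{(v,x)\in\Pi\times N:u(v)=\nu(x)\},$$
and follow it by the first projection. This gives a continuous endomorphism $f$ of $\Pi$ with $H\cong\Pi/f(\Pi)$ as topological groups. By continuity, $f$ is a row-finite matrix $(f_{nk})$ of endomorphisms of $M$.

Every endomorphism of $M\cong M\oplus M$ is an integer combination of automorphisms. Indeed,
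$$\begin{pmatrix}0&b\\0&0\end{pmatrix}=\begin{pmatrix}1&b\\0&1\end{pmatrix}-\begin{pmatrix}1&0\\0&1\end{pmatrix},$$
and the other three positions are reached by multiplying by the flip. So the free group $G$ on countably many generators acts on $M$ in such a way that $f$ is given by a row-finite matrix $(c_{nk})$ over $\mathbb ZG$.

Let $B$ be the stable Kirchberg algebra in the bootstrap class with $K_0(B)=M$ and $K_1(B)=0$. By the Kirchberg–Phillips theorem, every automorphism of $M$ is induced by an automorphism of $B$ [17, §8.4]. Since $G$ is free, its action on $M$ lifts to $B$.

For discrete $G$, the adjunction between induction and restriction [16] gives a natural isomorphism $KK_*^G(C_0(G),E)\cong K_*(E)$. By the Yoneda lemma, each element of $\mathbb ZG$ acts on this group by composition with a class in $KK^G(C_0(G),C_0(G))$. Put $X=\bigoplus_{\mathbb N}C_0(G)$, so that
$$KK_*^G(X,E)=K_*(E)^{\mathbb N}.$$
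The matrix $(c_{nk})$ defines a class $c\in KK^G(X,X)$ such that $c^*=f$ on $KK^G(X,B)=\Pi$.

Complete $c$ to an exact triangle $SX\to A\to X\xrightarrow{c}X$. Whenever $K_1(E)=0$, the sequence
$$KK^G(X,E)\xrightarrow{c^*}KK^G(X,E)\to KK^G(A,E)\to0$$
is exact. Taking $E=B$ identifies $KK^G(A,B)$ with $\Pi/f(\Pi)$ as a group.

Taking $E=c_0(B)$ shows that the null sequences of $KK^G(A,B)$ are exactly the images of the null sequences of $KK^G(X,B)$. The latter are given by $KK^G(X,c_0(B))=\prod_n\bigoplus_kM$, so they are the sequences tending to zero in $\Pi$. Since $\Pi$ is metrizable, $KK^G(A,B)$ has the quotient topology from $\Pi$. Therefore $KK^G(A,B)\cong H$ as topological groups. ∎
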